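\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sem}{\setminus}
\newcommand{\rt}{\rightleftharpoons}
\DeclareMathOperator{\ccap}{cap}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
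\numberwithin{equation}{section}

\begin{document}
\title{A Short Construction of Rooted SLE Loop Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zhan's theorem on the rooted SLE$_\kappa$ loop measure in the Riemann sphere, for every $\kappa\in(0,8)$. First, we obtain the measure and its uniqueness from a single change of measure. Second, we deduce M\"obius covariance from uniqueness. Third, we show that reversing both arcs between the root and a second point preserves the measure. In the natural parametrization these operations are reflections of the time axis, and composing them gives both reversibility and space-time homogeneity.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}
A chordal SLE$_\kappa$ curve joins two different boundary points of a domain. An SLE$_\kappa$ loop should be a closed curve that continues as chordal SLE$_\kappa$ once a first piece of it has been drawn. For $\kappa\in(0,8)$, SLE$_\kappa$ carries a natural clock, its Minkowski content in dimension $d=1+\frac\kappa8$ (\cite{LR}). Lawler conjectured that there is an infinite measure on such loops that is unchanged when the root is advanced by this clock.

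Loop measures were first found for special parameters: by Werner \cite{Wer} for $\kappa=8/3$, by Kassel and Kenyon \cite{KK} and Benoist and Dub\'edat \cite{BD} for $\kappa=2$, and by Kemppainen and Werner \cite{KW} for $\kappa\in(8/3,4]$. Zhan \cite{loop} treated all $\kappa\in(0,8)$ and proved Lawler's conjecture. A construction of rooted loops by Field and Lawler is reported in \cite{loop}; see also the survey \cite{ICM}. Later work has related Zhan's measure to Liouville quantum gravity (\cite{AHS,ACSW}) and, for $\kappa\le4$, characterized it by conformal restriction (\cite{BJ}). We know of no earlier proof of the whole of the theorem below other than Zhan's.

\subsection{Main results}
We reprove the main theorem of \cite{loop}. Here is its short form, \cite[Theorem 1.1]{loop}. The detailed form is Theorem \ref{main}.

\begin{Theorem}[Zhan]\label{short}
For each $\kappa\in(0,8)$, some nonzero $\sigma$-finite measure $\mu_0$ on nondegenerate oriented loops rooted at $0$ has all of the following properties.
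\begin{enumerate}[label=(\roman*)]
\item ({\bf Conformal Markov property}) Given the loop up to a positive stopping time at which it has not yet closed, the remainder is a chordal SLE$_\kappa$ curve from the tip to $0$.
\item ({\bf Space-time homogeneity}) Almost every loop has a periodic parametrization $\gamma$, with $\gamma(0)=0$ and period $p=\Cont(\gamma)$, in which $\Cont(\gamma[a,b])=b-a$ whenever $a<b\le a+p$. For each $a\in\R$, the map $\gamma\mapsto\gamma(a+\cdot)-\gamma(a)$ preserves $\mu_0$.
\item ({\bf Reversibility}) Time reversal preserves $\mu_0$.
\item ({\bf M\"obius covariance}) $F(\mu_0)=|F'(0)|^{2-d}\mu_0$ for all M\"obius maps $F$ with $F(0)=0$.
\item ({\bf Finiteness of big loops}) For $r>0$, (a) $\mu_0(\diam>r)<\infty$ and (b) $\mu_0(\Cont>r)<\infty$.
\item ({\bf Uniqueness}) Every measure with properties (i) and (v.a) is a multiple of $\mu_0$.
\end{enumerate}
\end{Theorem}

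Zhan builds $\mu_0$ from two-sided whole-plane SLE$_\kappa$ curves through $0$ and a variable point $w$. His proof computes how whole-plane SLE is distorted by a conformal map, applies the decomposition of chordal SLE into two-sided radial curves (\cite{Fie,decomposition}), and glues measures indexed by compact sets and stopping times. The symmetries of the loop are inherited from those of the two-sided curves, which in turn require the reversibility of two-sided radial SLE.

We use none of these steps. The argument runs as follows.
\begin{enumerate}
\item Weighting by the Green's function at $\infty$ turns any measure with (i) and (v.a) into a multiple of whole-plane SLE$_\kappa(2)$. This proves uniqueness, and undoing the weighting proves existence.
\item By uniqueness, a M\"obius map fixing $0$ multiplies $\mu_0$ by a constant, and the group law determines that constant. So we may replace $\infty$ in the first step by any point $w$. It follows that the arc from the root to a typical point of the loop is a whole-plane SLE$_\kappa(2)$ curve.
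\item This arc and the chordal arc that completes it are both reversible. Hence the reflection $\gamma\mapsto\gamma(t-\cdot)-\gamma(t)$ preserves $\mu_0$ on loops of length greater than $t$. The reflections with $t$ small generate all isometries of the time axis, which gives (ii) and (iii) together.
\end{enumerate}

Beyond basic SLE theory, we rely on three results, all of which are also inputs to \cite{loop}: the reversibility of chordal SLE$_\kappa$, the reversibility of whole-plane SLE$_\kappa(2)$, and the Lawler--Rezaei theorem on the Minkowski content of chordal SLE$_\kappa$.

Several ideas are borrowed. Our definition of $\mu_0$ is a formula that Zhan obtains at the end of his construction (\cite[Remark 4.6]{loop}), and he later constructed boundary bubbles in a similarly direct way (\cite{bubble}). Deriving a symmetry from a uniqueness statement is a familiar device in this subject (cf.\ \cite{Wer,KW}). The comparison of measures on paths of random lifetime, used in the second step, follows \cite{decomposition}. We do not discuss the further results of \cite{loop} on unrooted loops, Riemann surfaces and bubbles.

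Section \ref{prelim} sets up notation and states what we need about chordal SLE. Section \ref{whole} treats whole-plane SLE$_\kappa(2)$, and Section \ref{loops} proves the theorem. The whole-plane reversibility theorem that we quote is stated for $\kappa\ne4$, so the appendix obtains the case $\kappa=4$ as a limit.

\section{Preliminaries}\label{prelim}
\subsection{Symbols and notation}
We fix $\kappa\in(0,8)$ and $d=1+\frac\kappa8$. We write $\HH$ for the upper half-plane, $\D$ for the unit disc, $\D^*=\hC\sem\overline\D$, and $B(S;\eps)$ for the $\eps$-neighborhood of $S$. Integrals $dw$ over $\C$ are with respect to area. The image of a measure $\mu$ under a map $F$ is $F(\mu)$, and $\mu$ weighted by a function $f$ is $f\cdot\mu$. For a continuum $K$, $\ccap(K)$ is the logarithm of its logarithmic capacity, so that
\begin{equation}\label{capdiam}
\tfrac14\diam(K)\le e^{\ccap(K)}\le\diam(K).
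\end{equation}
Both $\ccap(K)$ and $\diam(K)$ are infinite if $\infty\in K$.

A curve is a continuous map $\gamma:[0,T]\to\hC$ that is constant on no interval. Unless a parametrization is named, curves are taken up to increasing time changes. A loop rooted at $z$ is a curve from $z$ to $z$. Stopping times refer to the filtration of initial segments, and $\tau$ is nontrivial if $\tau>0$. We put $\gamma_\tau=\gamma|_{[0,\tau]}$ and let $\K_\tau(\mu)$ be the image of $\mu|_{\{\tau<T\}}$ under $\gamma\mapsto\gamma_\tau$. If $m$ is a measure on curves and $P_\beta$ is a law on curves from the tip of $\beta$, then $m\oplus P$ is the image of $m(d\beta)P_\beta(d\beta')$ under concatenation.

A \emph{marked domain} $D=(D;a,b)$ is a simply connected domain whose boundary is a nondegenerate locally connected continuum, together with two distinct prime ends. We will use the following fact.
\begin{enumerate}[label=(T)]
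\item If a curve $\beta$ visits one of its endpoints $x$ only once, then each component $D$ of $\hC\sem\beta$ has at most one prime end at $x$.
\end{enumerate}
Indeed, a crosscut joining two such prime ends would close up at $x$ to a Jordan curve with points of $\partial D$ on both sides, whereas $\beta\sem\{x\}$ is connected.

\subsection{Chordal SLE and the conformal Markov property}
Let $P_D$ be the law of chordal SLE$_\kappa$ in the marked domain $D$, from $a$ to $b$. It is a continuous curve that reaches the prime end $b$ only at its terminal time and a.s.\ misses any given point of $D$ (\cite{RS}). At a stopping time $\tau<T$, the \emph{remaining domain} $D_\tau$ is the component of $D\sem\gamma_\tau$ adjacent to $b$, marked by the tip and $b$. Given $\gamma_\tau$, the rest of the curve has law $P_{D_\tau}$.

\begin{Proposition}[\cite{reversibility} for $\kappa\le4$, \cite{MS3} for $4<\kappa<8$]\label{chordal-rev}
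The time reversal of $P_{(D;a,b)}$ is $P_{(D;b,a)}$.
\end{Proposition}

If $\phi$ maps $(D;a,b)$ conformally onto $(\HH;0,\infty)$, the Green's function of $P_D$ is
\begin{equation}\label{green}
G_D(w)=\hat c\,\Big(\frac{2\Imm\phi(w)}{|\phi'(w)|}\Big)^{d-2}\big(\sin\arg\phi(w)\big)^{\frac8\kappa-1},\qquad w\in D\cap\C,
\end{equation}
where $\hat c=\hat c(\kappa)>0$ is the constant of \cite{LR}. We set $G_D=0$ outside $D$. For a conformal map $f$ on $D$ we have $G_D=|f'|^{2-d}\,G_{f(D)}\circ f$.

Let $\Gamma_z$ be the set of curves $\beta$ from $z$ to another point such that exactly one component of $\hC\sem\beta$ has $z$ on its boundary, $z$ is a single prime end of it, and the tip of $\beta$ gives a second prime end. If the tip is a multiple point, we mean the prime end selected by the Loewner equation, as in the Markov property above. This component, marked by the tip and $z$, is denoted by $D(\beta)$. We abbreviate $P_\beta=P_{D(\beta)}$ and $G_\beta=G_{D(\beta)}$.

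\begin{Definition}
A measure $\mu$ on loops rooted at $z$ has the \emph{conformal Markov property} (CMP) if, for every nontrivial stopping time $\tau$, the measure $\K_\tau(\mu)$ is carried by $\Gamma_z$ and
$$\mu|_{\{\tau<T\}}=\K_\tau(\mu)\oplus P.$$
\end{Definition}
This property is preserved by M\"obius maps.

\subsection{Minkowski content measure}\label{content}
For a bounded set $S$, let $\Cont(S)=\lim_{\eps\downarrow0}\eps^{d-2}\area B(S;\eps)$ when the limit exists. The upper content $\overline{\Cont}$, defined with $\limsup$, is finitely subadditive. A parametrization of $\gamma$ is \emph{natural} on an interval $I$ if $\Cont(\gamma[s,t])=t-s$ for all $[s,t]\subset I$. It is determined, up to a time shift, by the unparametrized curve. We then let $\M_\gamma$ be the image under $\gamma$ of Lebesgue measure on $I$.

For compact $I$, $\M_\gamma$ is the Minkowski content measure of $\gamma$ in the sense of \cite[Definition 6.3]{boundary}. This means that $\Cont(K)=\M_\gamma(K)$ for each compact $K\subset\gamma$ whose boundary relative to $\gamma$ is $\M_\gamma$-null. To see this, cover $\gamma^{-1}(K)$ by finitely many intervals to get $\overline{\Cont}(K)\le\M_\gamma(K)$. The same bound for the closure of $\gamma\sem K$ gives the matching lower bound.

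\begin{Proposition}[{\cite[Theorem 1.1]{LR}}]\label{LR}
Chordal SLE$_\kappa$ in $(\HH;0,\infty)$ a.s.\ has a natural parametrization. Given the curve up to a fixed half-plane capacity time $u\ge0$, the expected natural time that the remainder spends in a Borel set $S$ is $\int_SG_{D_u}(w)\,dw$.
\end{Proposition}

In \cite{LR} the formula is written with contents; for the occupation-time form see \cite[(4.3)]{decomposition}. It implies that a.s., for all rational $u$, the curve spends no time outside $D_u$ after $u$. So \emph{almost every natural time $t$ is the first visit to $\gamma(t)$}. To pass to other domains we use a standard covariance rule, whose proof we include.

\begin{Lemma}\label{cov}
Let $\gamma$ be natural on $[a,b]$, and let $f$ map a neighborhood of $\gamma[a,b]$ conformally into $\C$. Then $\Cont(f(\gamma[a,b]))=\int_a^b|f'(\gamma(t))|^d\,dt$.
\end{Lemma}
\begin{proof}
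Cut $\gamma[a,b]$ into consecutive subarcs $S_1,\dots,S_n$. Their contents add up to the content of their union, so $B(S_j;\eps)\cap B(S_k;\eps)$ has area $o(\eps^{2-d})$ for $j\ne k$. Since $f$ is bi-Lipschitz near the arc, the same is true for the sets $f(S_j)$. Let $m_j$ and $M_j$ be the minimum and maximum of $|f'|$ on $S_j$. As $\eps\to0$,
$$f\big(B(S_j;(1-o(1))\eps/M_j)\big)\subset B(f(S_j);\eps)\subset f\big(B(S_j;(1+o(1))\eps/m_j)\big).$$
So every limit point of $\eps^{d-2}\area B(f(\gamma[a,b]);\eps)$ lies between $\sum_jm_j^2M_j^{d-2}\Cont(S_j)$ and $\sum_jM_j^2m_j^{d-2}\Cont(S_j)$. Both sums tend to the integral as the mesh tends to $0$.
\end{proof}

Thus, under $P_D$, every compact subarc in $D$ has a natural parametrization, and a change of variables gives
\begin{equation}\label{occ}
P_D[\text{natural time spent in }S]=\int_SG_D(w)\,dw,\qquad S\subset D.
\end{equation}
Here and below, $\mu[\,\cdot\,]$ denotes integration against $\mu$.

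\section{Whole-plane SLE and the Green's Function}\label{whole}
Let $(D;a,b)$ be a marked domain containing $\infty$, and let $t=\ccap(\hC\sem D)$. Let $g:D\to\D^*$ be conformal with $g(z)\sim e^{-t}z$ at $\infty$. Write $g(a)=e^{i\lambda}$ and $g(b)=e^{iq}$, with $X=\lambda-q\in(0,2\pi)$. By (\ref{green}), the Green's function at $\infty$ is
\begin{equation}\label{H}
H(D):=\lim_{w\to\infty}|w|^{2(2-d)}G_D(w)=\hat c\,e^{(2-d)t}\sin(X/2)^{\frac8\kappa-1}.
\end{equation}
We set $H(D)=0$ if $\infty\notin D$, and $H(\beta)=H(D(\beta))$ for $\beta\in\Gamma_0$.

Radial SLE$_\kappa(\rho)$ in $D$ from $a$ to $\infty$, with force point $b$, is the curve along which these data evolve in the capacity $t$ by
\begin{equation}\label{SDE}
\partial_tg_t=g_t\,\frac{e^{i\lambda_t}+g_t}{e^{i\lambda_t}-g_t},\qquad
d\lambda_t=\sqrt\kappa\,dB_t+\frac\rho2\cot\frac{X_t}2\,dt,\qquad
dq_t=-\cot\frac{X_t}2\,dt.
\end{equation}
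By \cite{SW}, $P_D$ follows (\ref{SDE}) with $\rho=\kappa-6$ until the time $\zeta$ at which $X$ reaches $0$ or $2\pi$. At that time the curve ends or separates $\infty$ from $b$, and the capacity does not grow afterwards. Let $Q_D$ be the law of the curve with $\rho=2$. Under $Q_D$,
\begin{equation}\label{X}
dX_t=\sqrt\kappa\,dB_t+2\cot(X_t/2)\,dt.
\end{equation}
This is a radial Bessel process of dimension $1+\frac8\kappa>2$. It never reaches $0$ or $2\pi$, and it has an invariant density proportional to $\sin(x/2)^{8/\kappa}$. The following relation between $P_D$ and $Q_D$ is well known (cf.\ \cite{SW,continuity}).

\begin{Lemma}\label{girsanov}
If $\infty\in D$, then $H(D_\tau)\cdot\K_\tau(P_D)=H(D)\,\K_\tau(Q_D)$ for every stopping time $\tau$.
\end{Lemma}
\begin{proof}
Under $P_D$ and before $\zeta$, we have $dX_t=\sqrt\kappa\,dB_t+\frac{\kappa-4}2\cot(X_t/2)\,dt$. It\^o's formula gives
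$$dH(D_t)=H(D_t)\,\frac{8-\kappa}{2\sqrt\kappa}\,\cot(X_t/2)\,dB_t.$$
Let $\zeta_n$ be the first time that $t\ge n$ or $\sin(X_t/2)\le1/n$. Up to $\zeta_n$ the process $H(D_t)$ is a bounded martingale. By Girsanov's theorem, weighting by it raises $\rho$ by $8-\kappa$, from $\kappa-6$ to $2$. So the identity holds on $\{\tau<\zeta_n\}$. Now let $n\to\infty$. Under $Q_D$ we have $\zeta_n\uparrow\infty$. Under $P_D$ we have $\zeta_n\uparrow\zeta$, and $H$ vanishes from $\zeta$ on.
\end{proof}

A \emph{driving process} is a continuous process $(e^{i\lambda_t},e^{iq_t})$ of pairs of distinct points, indexed by $\R$ or by some $(-\infty,t_0]$, with the following property: for every $s$, given its past up to $s$, it continues according to (\ref{SDE}) with $\rho=2$.

\begin{Lemma}\label{driving}
On each such time interval a driving process exists and is unique in law. It is stationary and rotation invariant, and $X_t$ has density proportional to $\sin(x/2)^{8/\kappa}$.
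\end{Lemma}
\begin{proof}
Taking $e^{iq}$ uniform and $X$ independent with the stated density gives an invariant law. Hence there is a driving process with the listed properties.

Now consider any driving process, and put $\theta=q+X/2$ modulo $2\pi$. The drifts of $\lambda$ and $q$ cancel, so $d\theta_t=\frac{\sqrt\kappa}2dB_t$. Thus $e^{i\theta}$ is a Brownian motion on the circle that has run since time $-\infty$. It is therefore uniform at each time, and its law is determined. Let $X^s$ be the solution of (\ref{X}) with $X^s_s=\pi$ and the same Brownian increments; it is a function of $e^{i\theta}$. The derivative of $2\cot(x/2)$ is at most $-1$, so $|X_t-X^s_t|\le\pi e^{-(t-s)}$. Hence $X=\lim_{s\to-\infty}X^s$ is a fixed function of $e^{i\theta}$.
\end{proof}

A driving process determines a unique solution of the Loewner equation in (\ref{SDE}) with $e^tg_t(z)\to z$ as $t\to-\infty$ (\cite[Section 4.3]{book}). For the process on $\R$, this solution is generated by a curve $\eta$ from $0$ (\cite[Section 2.1]{MS4}) that tends to $\infty$ (\cite{continuity}). The curve is \emph{whole-plane SLE$_\kappa(2)$}, and we denote its law by $\nu$. Let $D_t$ be the domain of $g_t$, marked by the preimages of $e^{i\lambda_t}$ and $e^{iq_t}$, which lie at $\eta(t)$ and $0$. Given $\eta$ up to capacity $t$, the rest has law $Q_{D_t}$.

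By Lemma \ref{driving}, $\nu$ is invariant under $z\mapsto az$ for $a\in\C\sem\{0\}$. So we may define $\nu_{z\to w}=F(\nu)$, where $F$ is any M\"obius map with $F(0)=z$ and $F(\infty)=w$.

\begin{Proposition}[{\cite[Theorem 1.20]{MS4}}; see the appendix for $\kappa=4$]\label{whole-rev}
The time reversal of $\nu_{z\to w}$ is $\nu_{w\to z}$.
\end{Proposition}

By construction the curve visits its target only once. By reversal, it also visits its starting point only once.

\section{SLE Loop Measures in $\hC$}\label{loops}
Let $G_\C(w)=|w|^{2(d-2)}$ and $J(z)=-1/z$. The law of two-sided whole-plane SLE$_\kappa$ is $\nu_{z\rt w}=\nu_{z\to w}\oplus P$. No property of it will be assumed. The next theorem is \cite[Theorem 4.1]{loop}, with its assertions arranged in the order in which we prove them. It contains Theorem \ref{short}.

\begin{Theorem}[Rooted loops]\label{main}
There is a nonzero $\sigma$-finite measure $\mu_0$, carried by bounded loops that visit their root $0$ only at times $0$ and $T$, with the following properties.
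\begin{enumerate}[label=(\roman*)]
\item It has the CMP, and $\mu_0(\diam>r)<\infty$ for all $r>0$.
\item Every measure on loops rooted at $0$ that satisfies (i) equals $c\mu_0$ for some $c\in[0,\infty)$.
\item $F(\mu_0)=|F'(0)|^{2-d}\mu_0$ for every M\"obius map $F$ fixing $0$.
\item Almost every loop has a parametrization on a finite interval $[0,p]$ that is natural on $(0,p)$, and
\begin{equation}\label{decomp}
\mu_0(d\gamma)\,\M_\gamma(dw)=\nu_{0\rt w}(d\gamma)\,G_\C(w)\,dw.
\end{equation}
This identity determines $\mu_0$, since it gives $\mu_0=p^{-1}\cdot\int_\C\nu_{0\rt w}\,G_\C(w)\,dw$.
\item For some $C_1,C_2\in(0,\infty)$ and all $r>0$, we have $\mu_0(\diam>r)=C_1r^{d-2}$ and $\mu_0(p>r)=C_2r^{(d-2)/d}$.
\item Extend the parametrization in (iv) to $\R$ with period $p$. Then $\mu_0$ is invariant under $\gamma\mapsto\gamma(-\,\cdot)$, and under $\gamma\mapsto\gamma(a+\cdot)-\gamma(a)$ for each $a\in\R$. For almost every loop,
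$$\Cont(\gamma[a,b])=\M_\gamma(\gamma[a,b])=b-a\qquad\text{whenever }a\le b\le a+p.$$
In particular $p=\Cont(\gamma)$, and $\M_\gamma$ is the Minkowski content measure of the whole loop.
\item Let $\mu_\infty=J(\mu_0)$. Then $\mu_\infty$-almost every loop, with its root removed, has a natural parametrization, and it has finite upper content in every bounded set. Moreover,
$$\mu_\infty(d\gamma)\,\M_\gamma(dw)=\nu_{\infty\rt w}(d\gamma)\,dw,$$
and $F(\mu_\infty)=|a|^{d-2}\mu_\infty$ for $F(z)=az+b$ with $a\ne0$.
\end{enumerate}
The corresponding statements for $\mu_z:=z+\mu_0$, $z\in\C$, follow by translation.
\end{Theorem}

\begin{Remark}
We use the term Minkowski content measure in the sense that Zhan adopted in \cite{boundary,bubble}. The definition in \cite{loop} asks for $\Cont(K)=\M_\gamma(K)$ for \emph{all} compact $K\subset\gamma$. That version is derived there, for chordal SLE, from countable subadditivity of the upper content, which fails for general sets. We neither use nor claim it. Theorem \ref{short} does not involve either definition.
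\end{Remark}

\begin{proof}[Proof of Theorem \ref{main}]
(i) For a curve from $0$, let $\sigma_t$ be the first time its capacity reaches $t$, with $\sigma_t=\infty$ if there is none. These stopping times are nontrivial and decrease to $0$ as $t\to-\infty$. Define
\begin{equation}\label{def}
\mu^t=\big(H(D_t)^{-1}\cdot\K_{\sigma_t}(\nu)\big)\oplus P_{D_t},\qquad t\in\R.
\end{equation}
This measure is carried by bounded loops of capacity greater than $t$. Let $s<t$. By Lemma \ref{girsanov} and the Markov property of chordal SLE, the restriction of $P_{D_s}$ to the event that the final capacity exceeds $t$ is
$$\Big(\frac{H(D_s)}{H(D_t)}\cdot\K_{\sigma_t}(Q_{D_s})\Big)\oplus P_{D_t}.$$
Hence $\mu^s|_{\{\ccap>t\}}=\mu^t$. Let $\mu_0$ be the increasing limit of $\mu^s$ as $s\to-\infty$, so that $\mu_0|_{\{\ccap>t\}}=\mu^t$. By (\ref{H}) and Lemma \ref{driving},
\begin{equation}\label{mass}
\mu_0(\ccap>t)=Ce^{(d-2)t},\qquad C=\frac{\int_0^{2\pi}\sin(x/2)\,dx}{\hat c\int_0^{2\pi}\sin(x/2)^{8/\kappa}\,dx}\in(0,\infty).
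\end{equation}
With (\ref{capdiam}), this gives $\mu_0(\diam>r)<\infty$. It also shows that $\{\ccap=t\}$ is null.

Thus, for each $s$, on $\{\sigma_s<T\}$ the loop continues after $\sigma_s$ with law $P_{D_s}$. By (T), the target of $P_{D_s}$ is the only prime end of $D_s$ at $0$. So the loop returns to $0$ only at time $T$.

Let $\tau$ be a nontrivial stopping time, and suppose $\tau<T$. Any component $U$ of $\hC\sem\gamma_\tau$ lies in $D_s$ for all sufficiently negative $s$. If $0\in\partial U$, then $U$ is adjacent to the target, so it is the remaining domain of the chordal curve at $\tau$. Therefore $\gamma_\tau\in\Gamma_0$, and $D(\gamma_\tau)$ is this remaining domain. The Markov property of $P_{D_s}$ now gives the CMP identity on $\{\sigma_s<\tau<T\}$. These events increase to $\{\tau<T\}$ as $s\to-\infty$.

On the same events, (\ref{def}) and Lemma \ref{girsanov} give one more identity, which we record for later use:
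\begin{equation}\label{weight}
H(\gamma_\tau)\cdot\K_\tau(\mu_0)=\K_\tau(\nu)\qquad\text{for every nontrivial stopping time }\tau.
\end{equation}

(ii) Let $\mu$ satisfy (i). By the CMP, the capacity grows after $\sigma_t$ exactly when $\infty\in D(\gamma_{\sigma_t})$. So, up to a $\mu$-null set,
\begin{equation}\label{event}
\{\ccap>t\}=\{\sigma_t<T,\ H(\gamma_{\sigma_t})>0\}.
\end{equation}
Put $m_t=H(\gamma_{\sigma_t})\cdot\K_{\sigma_t}(\mu)$. This measure is finite, because the event (\ref{event}) has finite measure and $H(\gamma_{\sigma_t})\le\hat c\,e^{(2-d)t}$. For $s<t$, the CMP at $\sigma_s$ and Lemma \ref{girsanov} give
$$m_t=m_s(d\beta)\oplus\K_{\sigma_t}(Q_{D(\beta)}).$$
Hence the total mass $c$ of $m_t$ does not depend on $t$. If $c>0$, then under $m_t/c$ the curve is a whole-plane Loewner curve, and its pair $(e^{i\lambda},e^{iq})$ is a driving process on $(-\infty,t]$. By Lemma \ref{driving}, $m_t=c\,\K_{\sigma_t}(\nu)$, and this is also true if $c=0$. Divide by $H$ and use (\ref{event}) and the CMP at $\sigma_t$. We get $\mu|_{\{\ccap>t\}}=c\mu^t$ for all $t$, so $\mu=c\mu_0$.

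(iii) The measure $F(\mu_0)$ has the CMP. It gives finite mass to $\{\diam>r\}$ because $F$ is continuous at $0$. By (ii), $F(\mu_0)=c(F)\mu_0$ with $c(F)>0$, and clearly $c(F_1\circ F_2)=c(F_1)c(F_2)$. For $F(z)=az$, (\ref{mass}) gives $c(F)=|a|^{2-d}$. For $F(z)=z/(1+bz)$, the map $F\circ F(z)=z/(1+2bz)$ is conjugate to $F$ by a dilation. So $c(F)^2=c(F)$ and $c(F)=1$. Every M\"obius map fixing $0$ is a composition of maps of these two kinds.

(iv) Fix $w\in\C\sem\{0\}$ and let $F(z)=wz/(z+w)$. Then $F(\nu)=\nu_{0\to w}$, and $F(\mu_0)=\mu_0$ by (iii). Since $F'(z)=w^2/(z+w)^2$, the covariance of the Green's function gives $G_{F(\beta)}(w)=G_\C(w)H(\beta)$. So the image of (\ref{weight}) under $F$ is
\begin{equation}\label{weight-w}
G_{\gamma_\tau}(w)\cdot\K_\tau(\mu_0)=G_\C(w)\,\K_\tau(\nu_{0\to w})\qquad\text{for every nontrivial stopping time }\tau.
\end{equation}

A compact subarc of the loop that avoids $0$ lies in $D_s$ for all sufficiently negative $s$, and so is an interior subarc of a chordal SLE curve. By Proposition \ref{LR} and Lemma \ref{cov}, the loop minus its root has a natural parametrization, in which almost every time is a first visit. In particular, after $\tau$ the loop spends no time on $\partial D(\gamma_\tau)\subset\gamma_\tau$. Let $S\subset\C$ be a bounded Borel set and $A$ a measurable set of curves. The CMP, (\ref{occ}) and (\ref{weight-w}) give
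\begin{equation}\label{key}
\begin{split}
&\mu_0\big[\text{natural time spent in $S$ after }\tau;\ \tau<T,\ \gamma_\tau\in A\big]\\
&\qquad=\int_S\nu_{0\to w}(\tau<T,\ \gamma_\tau\in A)\,G_\C(w)\,dw.
\end{split}
\end{equation}
Taking $\tau=\sigma_s$ and letting $s\to-\infty$, we obtain
\begin{equation}\label{moment}
\mu_0[\M_\gamma(S)]\le\int_SG_\C(w)\,dw<\infty,
\end{equation}
where the integral is finite because $d>1$. Since the loop is bounded, its total natural time $p$ is finite. From now on we parametrize it by $[0,p]$.

Apply (\ref{weight-w}) at the hitting times of small discs around $w$. It shows that a curve with law $\nu_{0\to w}$, with its tip removed, also has a parametrization on some $[0,\ell)$, $\ell\le\infty$, that is natural on $(0,\ell)$. We compare two measures on paths with a lifetime $\ell$. The first is the image of
$$\widehat\mu(d\gamma,dt):=\mu_0(d\gamma)\,{\bf 1}_{\{0<t<p\}}\,dt$$
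under $(\gamma,t)\mapsto\gamma|_{[0,t)}$. The second is $\int\nu_{0\to w}\,G_\C(w)\,dw$. Restricted to paths that end in $S$, both are finite. Take $\tau$ in (\ref{key}) to be a fixed natural time $s>0$. The identity then says that the restricted measures agree on all sets of the form $\{\ell>s,\ \gamma_s\in A\}$. These sets form a generating $\pi$-system, and the sets $\{\ell>1/n\}$ exhaust the space. As $S$ is arbitrary, the two measures are equal.

Finally, apply the CMP at each natural time $t$. We find that under $\widehat\mu$ the pair of arcs $(\beta,\beta')=(\gamma|_{[0,t]},\gamma|_{[t,p]})$ has distribution
\begin{equation}\label{pair}
\int_\C\nu_{0\to w}(d\beta)\,P_\beta(d\beta')\,G_\C(w)\,dw.
\end{equation}
In particular $\nu_{0\to w}$ is carried by $\Gamma_0$ for almost every $w$, and so by scaling and rotation for every $w\neq0$. Recording only the loop and the point $w=\gamma(t)$ gives (\ref{decomp}).

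(v) A loop with $p>r$ has $\diam(\gamma)>1$ or $\M_\gamma(\overline\D)>r$. Both events have finite measure, by (i) and (\ref{moment}). A dilation by $a>0$ multiplies the diameter by $a$ and $p$ by $a^d$. So the power laws follow from (iii), and the constants are positive because $\mu_0\ne0$.

(vi) View $\mu_0$ as a measure on pairs $(\gamma,p)$, where $\gamma:\R\to\C$ is continuous and $p$-periodic with $\gamma(0)=0$. The isometries $u$ of $\R$ act on this space by
$$R_u\gamma=\gamma\circ u-\gamma(u(0)),\qquad R_vR_u=R_{u\circ v},$$
leaving $p$ unchanged. We must show that every $R_u$ preserves $\mu_0$.

Let $u_t(s)=t-s$ with $0<t<p$, and let $w=\gamma(t)$. If the arcs of $\gamma$ on $[0,t]$ and $[t,p]$ are $\beta$ and $\beta'$, then those of $R_{u_t}\gamma$ are $\beta^*$ and $\beta'^*$, where $*$ means reversing the arc and translating it by $-w$.

We claim that $(\beta,\beta')\mapsto(\beta^*,\beta'^*)$ preserves (\ref{pair}). By Proposition \ref{whole-rev}, $*$ sends $\nu_{0\to w}$ to $\nu_{0\to-w}$. Since $G_\C$ is even, $\beta^*$ has the same distribution as $\beta$, and in particular $\beta^*\in\Gamma_0$. The set $D(\beta)-w$ is a component of $\hC\sem\beta^*$ with $0$ on its boundary, so it is $D(\beta^*)$. By (T) it has just one prime end at each of $0$ and $-w$. Proposition \ref{chordal-rev} therefore shows that $*$ sends $P_\beta$ to $P_{\beta^*}$, which proves the claim.

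The two unparametrized arcs determine their natural parametrizations, and hence $(\gamma,t)$. So $(\gamma,t)\mapsto(R_{u_t}\gamma,t)$ preserves $\widehat\mu$. The $\sigma$-algebra on loops is countably generated, and it follows that
$$R_{u_t}\text{ preserves the finite measure }\mu_0|_{\{p>t\}}\text{ for almost every }t>0.$$
Fix $\eps>0$. The isometries $u$ for which $R_u$ preserves $\mu_0|_{\{p>\eps\}}$ form a group, and this group contains $u_t$ for almost every $t\in(0,\eps)$. As $u_t\circ u_{t'}$ is the translation by $t-t'$, the group contains all translations by less than $\eps$. It therefore contains all translations and, having one reflection, all isometries. Letting $\eps\to0$ proves the invariance.

By this invariance, almost every loop is natural on $(c,c+p)$ for all rational $c$. So $\Cont(\gamma[a,b])=b-a$ whenever $b-a<p$. The case $b-a=p$ follows from monotonicity and finite subadditivity. Almost every time in $[0,p]$ is a first visit and, by reversibility, also a last visit. Hence $\M_\gamma(\gamma[a,b])=b-a$. The final assertion follows from Section \ref{content}.

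(vii) By Lemma \ref{cov}, the loop $J(\gamma)$ without its root has a natural parametrization, and $\M_{J(\gamma)}=J(|w|^{-2d}\cdot\M_\gamma)$. Its part in a bounded set lies in a compact subarc, and so has finite upper content. Multiply (\ref{decomp}) by $|w|^{-2d}$ and apply $J$. This gives the stated identity, because $|w|^{-2d}G_\C(w)=|w|^{-4}$ is the Jacobian of $J$. The covariance follows from (iii), since $(J\circ F\circ J)'(0)=1/a$.
\end{proof}

The two symmetries of two-sided whole-plane SLE, which are inputs in \cite{loop}, now come out as consequences.

\begin{Corollary}
The law $\nu_{z\rt w}$ is invariant under time reversal, and exchanging the order of its two arms gives $\nu_{w\rt z}$.
\end{Corollary}
\begin{proof}
By Theorem \ref{main} (vi), $\widehat\mu$ is preserved by $(\gamma,t)\mapsto(\gamma(-\,\cdot),p-t)$ and by $(\gamma,t)\mapsto(\gamma(t+\cdot)-\gamma(t),p-t)$. In view of (\ref{pair}), this gives both claims for $z=0$ and almost every $w$. M\"obius maps give the general case.
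\end{proof}

\appendix
\section{Whole-plane Reversibility at $\kappa=4$}
We deduce the case $\kappa=4$ of Proposition \ref{whole-rev} from the case $\kappa<4$. Let $\eta$ be whole-plane SLE$_4(2)$. By Lemma \ref{girsanov} it is a simple curve, since chordal SLE$_4$ is simple and avoids the boundary. So $\eta$ is determined by its trace, and it suffices to show that the law of the trace is invariant under $J$. Take $\kappa_n\uparrow4$, and let $\eta^n$ be whole-plane SLE$_{\kappa_n}(2)$. The trace of $\eta^n$ has this invariance, so it is enough to prove that it converges in law to the trace of $\eta$ in the Hausdorff metric of $\hC$.

\medskip\noindent\emph{Points near the force point are not hit.}
Let $\kappa\in[3,4]$, and write $u_s=e^{i\lambda_s}$, $v_s=e^{iq_s}$ and $z_s=g_s(w)$. Both $z_s$ and $v_s$ solve the Loewner equation. As long as $|z_s-v_s|\le\frac13|u_s-v_s|$, this gives
$$\partial_s\log|z_s-v_s|=\Ree\Big(\frac{2u_s^2}{(u_s-z_s)(u_s-v_s)}-1\Big)\le-\frac1{|u_s-v_s|^2}\le-\frac14.$$
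Indeed, the real part equals $-2|u_s-v_s|^{-2}$ at $z_s=v_s$ and changes by at most $|u_s-v_s|^{-2}$ in the given range. For $\delta>0$ let
$$E_t=\{|u_s-v_s|\ge3\delta e^{-(s-t)/4}\text{ for all }s\ge t\}.$$
On $E_t$, if $w\in D_t$ and $|g_t(w)-v_t|<\delta$, then $|z_s-v_s|<\delta e^{-(s-t)/4}$ for all $s\ge t$, and so $w$ is never hit.

By Lemma \ref{girsanov}, $1/H(D_s)$ is a supermartingale under $\nu$. We have $\frac8\kappa-1\ge1$. So the maximal inequality and Lemma \ref{driving} show that $|u_s-v_s|=2\sin(X_s/2)$ falls below $r$ in a given unit time interval with probability at most a constant times $r$. Summing over intervals gives $\nu(E_t^c)\le C\delta$, with $C$ independent of $t$ and of $\kappa\in[3,4]$.

\medskip\noindent\emph{Convergence.}
The invariant law and the coefficients in (\ref{SDE}) depend continuously on $\kappa$, and $X$ never reaches the singularities. So the driving processes converge in law, and we may couple them to converge a.s., locally uniformly on $\R$. Let $f_t=g_t^{-1}$. For $s<t$ we have $f_t=f_s\circ(g_s\circ f_t)$. Here $g_s\circ f_t$ depends continuously on the driving function on $[s,t]$, and $|f_s(z)-e^sz|\le5e^s$ by the maximum principle. Hence $f^n_t\to f_t$ locally uniformly in $\D^*$ for each $t$. Carath\'eodory's kernel theorem now has two consequences.
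\begin{enumerate}[label=(\alph*)]
\item Every point of $\eta$ is a limit of points of $\eta^n$.
\item Every compact $A\subset D_t\cap\C$ lies in $D^n_t$ for large $n$, and $g^n_t\to g_t$ uniformly on $A$.
\end{enumerate}

Fix $\eps,\delta>0$, and let $A$ be the set of points at spherical distance at least $\eps$ from $\eta$. Since $\infty\in\eta$, the compact set $A$ lies in a deterministic disc $\{|w|\le R\}$. By (T), $g_t(w)\to v_t$ as $w\to0$ in $D_t$. By scale invariance we can therefore choose $t$ so large that, with probability at least $1-\delta$, we have $|g_t(w)-v_t|<\delta$ for all $w\in D_t$ with $|w|\le R$. On this event, (b) gives $|g^n_t-v^n_t|<\delta$ on $A$ for large $n$. The first step then yields
$$\limsup_{n\to\infty}\mathbb P(\eta^n\cap A\ne\emptyset)\le(1+C)\delta.$$
As $\delta$ and $\eps$ are arbitrary, this and (a) show that the traces converge in probability.

\end{document}
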